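\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\AR}{AR}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Piercing algebraic sets defined by many equations]{Randomly piercing algebraic sets defined by linearly many equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, for instance, that if $3s\le 0.99n$, then the number of random points of $\F_2^n$ needed to meet every nonempty intersection of $s$ cubic hypersurfaces is
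\[(1+o(1))\,8^{s-1}\binom{n-3s}{3}.\]

In general we find the sharp threshold for piercing all nonempty sets cut out by $s$ polynomials of degree at most $k$, over every finite field. For $k\ge3$ we allow any $s\le(1-\delta)n/k$, and for $k=2$ any $s\le n^{1-\delta}$. Altman and Tung had found the threshold for fixed $s$ over prime fields of order greater than $k$. For fixed $s$ we also determine the second-order behaviour. The main new ingredient is a count of the algebraic sets whose size is close to the Chevalley--Warning bound.
\end{abstract}
\maketitle

\section{Introduction}

Fix a prime power $q$ and an integer $k\ge2$. By a \emph{variety} we mean the set $V(f_1,\dots,f_s)$ of common zeros in $\F_q^n$ of some polynomials. Let $\cF_{k,s}$ be the family of nonempty varieties that can be defined by $s$ polynomials of degree at most $k$. A set \emph{pierces} $\cF_{k,s}$ if it meets every member. Draw independent uniform points of $\F_q^n$, and let $T$ be the first time at which the points drawn pierce $\cF_{k,s}$.

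Altman and Tung \cite[Theorem 1.1]{AT} proved that if $q=p$ is prime, $k<p$ and $s$ is fixed, then with high probability
\begin{equation}\label{eq:AT}
T=(1+o(1))\frac{p^{(s-1)k}\log p}{-\log(1-1/p)}\binom nk .
\end{equation}
The question makes sense for much larger $s$. A norm form of degree $k$ in $k$ variables vanishes only at the origin, so one equation can do the work of $k$ linear ones. Thus single points belong to $\cF_{k,s}$ once $sk\ge n$, whereas for $sk<n$ every member has at least $q^{n-sk}$ points, by Warning's theorem. In this paper we remove the hypotheses on the field and, for $k\ge3$, let $sk$ be any fraction of $n$ less than one.

Here is what one should expect. Spend $s-h$ equations on an affine subspace $W$ of codimension $(s-h)k$, and choose the other $h$ freely on $W$. There are about $q^{h\binom{\dim W}{k}}$ choices, and a typical one has a zero set of density $q^{-h}$ in $W$. So $W$ ought to receive about $t_h\binom{\dim W}{k}$ points, where
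\[t_h:=\frac{\log (q^h)}{-\log(1-q^{-h})}.\]
The value of $h$ that makes this requirement most demanding is
\[h_*:=\begin{cases}2,& q=k=2\text{ and }s\ge2,\\ 1,&\text{otherwise.}\end{cases}\]
Our main theorem says that there is no worse obstruction.

\begin{theorem}\label{thm:main}
Fix a prime power $q$, an integer $k\ge2$ and $\delta>0$. Let $s=s(n)\ge1$ satisfy $sk\le(1-\delta)n$ if $k\ge3$, and $s\le n^{1-\delta}$ if $k=2$. Put
\[\tau:=q^{(s-h_*)k}\,t_{h_*}\binom{n-sk}{k}.\]
Then $T/\tau\to1$ in probability. Moreover, if $M\subseteq\F_q^n$ is a uniformly random set of a given size, then for every fixed $\eps>0$,
\[\PP(M\text{ pierces }\cF_{k,s})=\begin{cases}1-o(1),&|M|\ge(1+\eps)\tau,\\ o(1),&|M|\le(1-\eps)\tau.\end{cases}\]
\end{theorem}

Formula \eqref{eq:AT} therefore needs two corrections outside its original range. If $sk\sim\sigma n$, it must be multiplied by $(1-\sigma)^k$. For two or more quadrics over $\F_2$, it must be multiplied by $t_2/4=1.204\ldots$.

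\subsection{The second-order term}
For fixed $s$ we can say more, which sharpens \eqref{eq:AT} in its original range as well. Write $D(n)\sim\binom nk$ for the dimension of the space of polynomial functions of degree at most $k$ on $\F_q^n$.

\begin{theorem}[Second-order term]\label{thm:window}
Fix $q$, $k\ge2$ and $s\ge1$. Let $d=(s-h_*)k$ and $N=t_{h_*}D(n-d)$.
\begin{enumerate}
\item If $d=0$, then $|T-N|\le\omega(n)$ with high probability, for any $\omega(n)\to\infty$.
\item If $d>0$, then with high probability
\[T=q^dN+(1+o(1))\sqrt{2q^d(q^d-1)\,N\,dn\log q}.\]
\end{enumerate}
\end{theorem}

In particular, the window for hypersurfaces has bounded width. When $q=2$ and $s=1$, piercing is the same as decoding a Reed--Muller code from erasures, and the first-order asymptotic in that case goes back to Abbe, Shpilka and Wigderson \cite{ASW}.

\subsection{Counting small varieties}
A union bound over all systems of equations gives $T=O(sq^{sk}n^k)$, as does the $\eps$-net theorem \cite{HW}. This is too large by a factor of $s$. The proof of \eqref{eq:AT} splits a system into parts of high and low rank, and uses that there are only $\exp(o(n^k))$ low rank parts. When $s$ grows, ``low'' has to include ranks of order $s$, and that count fails once $s$ reaches $\sqrt n$. We count the zero sets themselves instead.

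\begin{theorem}[Small varieties]\label{thm:count}
Fix $q$, $k\ge2$ and $\delta,\eps>0$, and let $sk\le(1-\delta)n$. For every $K\ge1$, the number of $V\in\cF_{k,s}$ with $|V|\le Kq^{n-sk}$ is at most
\[\exp\big(O(K^{3/4}n^k+Ksn^{1+\eps})\big),\]
where the implied constant does not depend on $K$, $s$ or $n$.
\end{theorem}

A sample of $\tau$ points misses a set of size $Kq^{n-sk}$ with probability $\exp(-\Omega(Kn^k))$, so this disposes of all large $K$. For bounded $K$ we show that $V$ is covered by boundedly many affine subspaces of dimension $n-sk$, however large $s$ is (Proposition \ref{prop:cover}).

The indicator function of a small variety is a Reed--Muller codeword of low weight. Such words have been classified at the minimum weight \cite{DGM} and, over $\F_2$, below $2.5$ times the minimum \cite{KTA}. See \cite{HB,LP} for related refinements of Warning's theorem. Kaufman, Lovett and Porat \cite{KLP} bound the number of all codewords of a given weight, but these are too numerous for our union bound.

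\subsection{Further directions}
Two ranges remain open. One is $n-sk=o(n)$. The other is $k=2$ with $s=n^{1-o(1)}$. Some extra restriction for quadrics is necessary: Proposition \ref{prop:quadrics} shows that $T\sim\tau$ is false when $k=2$ and $s$ is linear in $n$. There we determine $T$ only up to a factor $n^{o(1)}$.

\subsection{Organisation of the paper}
Section \ref{s:prelim} collects facts about degree and rank. Section \ref{s:count} proves Theorem \ref{thm:count}, and Section \ref{s:structure} treats varieties within a constant factor of Warning's bound. Theorems \ref{thm:main} and \ref{thm:window} are proved in Sections \ref{s:main} and \ref{s:window}.

\subsection{Notation, conventions}
Throughout, $n$ is large and $m:=n-sk$. Implied constants may depend on $q$, $k$ and any parameter declared fixed. An event holds \emph{with high probability} if its probability is $1-o(1)$. A \emph{flat} is an affine subspace. Polynomials are regarded as functions, and the degree of a function is that of its representative with all exponents below $q$. We write $\cP_e(W)$ for the functions of degree at most $e$ on a flat $W$, and $X_g:=\{x\in X:g(x)\ne0\}$. For $x\in\F_q^n$ put $\hat x=(1,x)\in\F_q^{n+1}$, and let $\hat W$ be the linear span of $\{\hat x:x\in W\}$. Affine functions of $x$ are identified with linear functions of $\hat x$. We omit rounding of sample sizes.

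\section{Preliminaries}\label{s:prelim}

We use the following standard facts about generalised Reed--Muller codes. For duality, minimum distance and minimum weight words see \cite{DGM}. For the second weight, which gives (c), see \cite[Section 4.1]{BR}.

\begin{lemma}[Reed--Muller codes]\label{lem:RM}
Let $f:\F_q^n\to\F_q$ be nonzero.
\begin{enumerate}
\item[(a)] $\deg f\le e$ if and only if $\sum_xf(x)g(x)=0$ whenever $\deg g<(q-1)n-e$.
\item[(b)] If $\deg f\le e$, then $f$ is nonzero at $q^{n-e/(q-1)}$ or more points.
\item[(c)] If $\deg f\le(q-1)d$ with $0\le d\le n-2$, then the support of $f$ either is a flat of codimension $d$ or has size at least $\frac43q^{n-d}$.
\end{enumerate}
\end{lemma}

Say that $X\subseteq\F_q^n$ \emph{has depth $j$} if $\sum_{x\in X}g(x)=0$ whenever $\deg g<(q-1)j$. Equivalently, $\deg1_X\le(q-1)(n-j)$. We do not require $j$ to be maximal. Every $V\in\cF_{k,s}$ has depth $m$, since $1_V=\prod_i(1-f_i^{q-1})$. If $X$ has depth $j$, then imposing $i$ affine equations leaves a set of depth $j-i$, and by (b),
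\begin{equation}\label{eq:depth}
\deg g\le e\ \text{ and }\ X_g\ne\emptyset\quad\Longrightarrow\quad|X_g|\ge q^{j-e/(q-1)}.
\end{equation}

Let $\HF_e(X)$ be the dimension of the space of restrictions to $X$ of polynomials of degree at most $e$. Let $\cl_e(X)$ be the common zero set of those polynomials of degree at most $e$ that vanish on $X$. Then $\HF_e(X)$ is the least size of a set $Y\subseteq X$ with $X\subseteq\cl_e(Y)$.

The values of a uniformly random affine map at distinct points are uniform and pairwise independent. Call an affine map $\xi:\F_q^n\to\F_q^c$ \emph{$\eta$-balanced on $R$} if each fibre contains $(1\pm\eta)q^{-c}|R|$ points of $R$. By Chebyshev's inequality,
\begin{equation}\label{eq:balance}
\PP(\xi\text{ is not $\eta$-balanced on }R)=O_{c,\eta}(1/|R|).
\end{equation}

Next we recall analytic rank \cite{GW}. Fix a nontrivial additive character $\chi$ of $\F_q$, and put $\Delta_zf(x)=f(x+z)-f(x)$. For $\deg f\le k$, the expression $\partial f(z_1,\dots,z_k):=\Delta_{z_1}\cdots\Delta_{z_k}f$ is a $k$-linear form, and we set $\AR(f):=-\log_q\E\chi(\partial f)$. Lovett \cite{Lov} proved that $\AR(f+g)\le\AR(f)+\AR(g)$. For any subspaces $E_1,\dots,E_k$, applying Cauchy--Schwarz $k$ times gives
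\begin{equation}\label{eq:weyl}
|\E_x\chi(f(x))|^{2^k}\le\E_{z_1\in E_1,\dots,z_k\in E_k}\,\chi(\partial f(z_1,\dots,z_k)).
\end{equation}

Put $r=\log^2n$. As in \cite{AT}, we \emph{decompose} a space $S$ of polynomials of degree at most $k$ as $S=H\oplus L$. Here $L$ is spanned by the elements of $S$ of analytic rank at most $r$, and $H$ is any complement. Parts (a) and (b) below are the counterparts of \cite[Lemmas 2.1 and 3.2]{AT} in arbitrary characteristic.

\begin{lemma}[High and low rank]\label{lem:rank}
Let $W\subseteq\F_q^n$ be a flat with uniform measure $\mu$. Decompose a space $S\le\cP_k(W)$ of bounded dimension as $H\oplus L$, and let $f_1,\dots,f_h$ be a basis of $H$.
\begin{enumerate}
\item[(a)] Only $\exp(o(n^k))$ elements of $\cP_k(W)$ have analytic rank $O(r)$. In particular there are $\exp(o(n^k))$ possibilities for $L$.
\item[(b)] $\mu(V(S))=q^{-h}\mu(V(L))+O(n^{-2k})$.
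\item[(c)] Let $u$ be bounded and let $\phi:\F_q^u\to W$ be a uniformly random affine map. Up to $o(1)$ in total variation, $(f_i\circ\phi)_{i\le h}$ is uniform in $\cP_k(\F_q^u)^h$ and independent of $(f\circ\phi)_{f\in L}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose coordinates on $W$.

(a) By the theorem of Janzer \cite{Jan} and Mili\'cevi\'c \cite{Mil}, a $k$-linear form of analytic rank $O(r)$ is a sum of $r^{O(1)}$ products of two multilinear forms in complementary nonempty sets of arguments. This leaves $\exp(r^{O(1)}n^{k-1})$ choices for $\partial f$. The form $\partial f$ determines the coefficients of the squarefree monomials of degree $k$ in $f$, and there are only $O(n^{k-1})$ other monomials.

(b) We have $\mu(V(S))=\E_{f\in S}\E_x\chi(f(x))$. The terms with $f\in L$ contribute $q^{-h}\mu(V(L))$. Every other inner average has modulus at most $q^{-r/2^k}$, by \eqref{eq:weyl}.

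(c) Write $\phi(y)=a_0+\sum_iy_ia_i$. A character of the restrictions has the form $\chi(G)$, where
\[G(a_0,\dots,a_u)=\sum_\alpha[y^\alpha](g_\alpha\circ\phi).\]
Here $g_\alpha\in S$, and $[y^\alpha]$ extracts the coefficient of a reduced monomial of degree at most $k$. There are boundedly many characters, so it suffices to show that $\E\chi(G)=o(1)$ if some $g_\alpha\notin L$. For this $\alpha$ write $y^\alpha=y_{i_1}\cdots y_{i_k}$, where $y_0=1$. Differencing $f\circ\phi$ by $z_j$ in the variable $a_{i_j}$, for $j=1,\dots,k$, gives $y^\alpha\,\partial f(z_1,\dots,z_k)$. The same differences therefore turn $G$ into $\partial g_\alpha(z_1,\dots,z_k)$. Since $\deg G\le k$, \eqref{eq:weyl} gives $|\E\chi(G)|\le q^{-r/2^k}$.
\end{proof}

\section{Counting small varieties}\label{s:count}

A variety in $\cF_{k,s}$ is the closure $\cl_k$ of at most $D(n)$ of its points. We shall choose these points in such an order that nearly all of them can be guessed from their predecessors with probability $\exp(-O(K^{3/4}))$.

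\subsection{Localisation, Hilbert functions}
As a statement about density in $X$, the bound \eqref{eq:depth} loses a factor $|X|/q^j$. The first lemma removes most of this loss near a given point. Its proof resembles the passage to a spread link in \cite{ALWZ}.

\begin{lemma}[Localisation]\label{lem:local}
Let $X$ have depth $j$ and size at most $Kq^j$. Let $v\in X$ and $\theta>0$. There is $Z\subseteq X$ with $|Z|\ge K^{-\theta}q^j$ such that
\[|Z_g|\ge q^{-(1+1/\theta)e/(q-1)}|Z|\qquad\text{whenever }\deg g\le e\text{ and }g(v)\ne0.\]
\end{lemma}

\begin{proof}
Put $\lambda=q^{1/(q-1)}$. Among pairs $(G,E)$ with $E$ an integer, $\deg G\le E$ and $G(v)\ne0$, choose one minimising $\lambda^{(1+1/\theta)E}|X_G|$. Set $Z=X_G$. Comparison with $(Gg,E+e)$ gives the displayed inequality. By \eqref{eq:depth} we have $|Z|\ge\lambda^{-E}q^j$, so comparison with $(1,0)$ gives $\lambda^{E/\theta}\le K$. Hence $|Z|\ge K^{-\theta}q^j$.
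\end{proof}

We shall twice expose points in the following order. Given affine functions $\xi_1,\dots,\xi_j$ and a set $I\subseteq\{1,\dots,j\}$ of a fixed size $c$, let
\[A_I=\{x:\xi_i(x)=0\text{ for all }i>\min I\text{ with }i\notin I\},\qquad A_I'=\Big\{x\in A_I:\prod_{i\in I}\xi_i(x)=0\Big\}.\]
Note that $A_I$ does not depend on $(\xi_i)_{i\in I}$. A point lies in $A_I\setminus A_I'$ exactly when $I$ consists of the $c$ largest indices $i$ with $\xi_i(x)\ne0$. We then say that it has \emph{type} $I$. A point of $A_I'$ either has no type, or has a type whose sum is smaller than that of $I$.

\begin{lemma}[Hilbert function]\label{lem:hilbert}
Fix $e\ge1$ and $\theta\in(0,1]$. There is a constant $C$ such that, for all $K\ge1$, every set $X$ of depth $j\ge1$ and size at most $Kq^j$ satisfies $\HF_e(X)\le Cj^CK^{1+\theta}$.
\end{lemma}

\begin{proof}
Choose $c$ with $2(1-1/q)^c<q^{-(1+1/\theta)e/(q-1)}$. We may assume $j\ge c$, since $\HF_e(X)\le|X|$.

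First let $\xi:\F_q^n\to\F_q^c$ be a random affine map. Given $v\in X$, take $Z$ from Lemma \ref{lem:local}. Suppose that $\xi$ is $1$-balanced on $Z$. Any $g$ of degree at most $e$ that vanishes on $X\cap\{\xi_1\cdots\xi_c=0\}$ then has $|Z_g|\le2(1-1/q)^c|Z|$, which forces $g(v)=0$. Summing \eqref{eq:balance} over $v$ gives
\begin{equation}\label{eq:missed}
\E\,\big|X\setminus\cl_e(X\cap\{\xi_1\cdots\xi_c=0\})\big|=O\big((|X|/q^j)^{1+\theta}\big).
\end{equation}

Now take random affine functions $\xi_1,\dots,\xi_j$. Let $Y$ consist of the points of $X$ with no type, together with $(X\cap A_I)\setminus\cl_e(X\cap A_I')$ for every $I$ of size $c$. Induction on the sum of the type shows that $X\subseteq\cl_e(Y)$.

The expected number of points of $X$ with no type is $O(j^cK)$. If $A_I$ is defined by $i$ equations, then $X\cap A_I$ has depth $j-i$. By pairwise independence, $K_I:=|X\cap A_I|/q^{j-i}$ satisfies $\E K_I^2\le2K^2$. Applying \eqref{eq:missed} to $X\cap A_I$, conditionally on $A_I$, shows that $I$ contributes $O(\E K_I^{1+\theta})=O(K^{1+\theta})$ to $\E|Y|$. Thus $\E|Y|=O(j^cK^{1+\theta})$.
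\end{proof}

\subsection{Containers}
We next show that the part of $X$ lying on two random hyperplanes confines most of the rest to a small set.

For $Y\subseteq\F_q^n$, write $v\sim_Yz$ if $g(v)=g(z)$ for every $g$ of degree at most $2$ that vanishes on $Y$. Let $C_1=C_1(q)$ be the constant chosen in the proof of Lemma \ref{lem:capture}. For an integer $b\ge2$, let $\Gamma_b(Y)$ be the union of
\begin{itemize}
\item all flats spanned by at most $C_1b$ points of $Y$, and
\item all classes of $\sim_Y$ that contain $b+1$ affinely independent points.
\end{itemize}

\begin{lemma}[Container size]\label{lem:size}
If $\HF_2(Y)\le b^3$, then $|\Gamma_b(Y)|\le(q|Y|)^{C_1b}+q^{5b^2}$.
\end{lemma}

\begin{proof}
The first term accounts for the flats. Let $\Sigma$ be the span of the matrices $\hat y\hat y^\top$ with $y\in Y$. Then $\dim\Sigma=\HF_2(Y)$, and $v\sim_Yz$ if and only if $\hat v\hat v^\top-\hat z\hat z^\top\in\Sigma$.

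Choose $\ell_1,\dots,\ell_b\in\F_q^{n+1}$ uniformly at random, and put
\[\Sigma_i=\{\sigma\in\Sigma:\sigma\ell_1=\dots=\sigma\ell_i=0\},\qquad E_i=\{\sigma\ell_i:\sigma\in\Sigma_{i-1}\}.\]
Since $\dim E_i=\dim\Sigma_{i-1}-\dim\Sigma_i$, some $E_i$ has dimension at most $b^2$. Consider a class containing affinely independent points $z_0,\dots,z_b$. With probability $q^{-b(b+1)}$ we have $\ell_i\cdot\hat z_{i'}=1_{i=i'}$ for all $1\le i\le b$ and $0\le i'\le b$. In that event, the matrix $\hat z_i\hat z_i^\top-\hat z_0\hat z_0^\top$ shows that $\hat z_i\in E_i$ for every $i\ge1$. Classes are disjoint, so for any $\ell_1,\dots,\ell_b$ this event holds for at most $q^{b^2}$ classes. Hence there are at most $q^{3b^2}$ classes of the kind in question.

It remains to show that each class $Q$ has at most $q^{2b^2}$ points (compare the sharper bounds of Nie and Wang \cite{NW}). We have $\HF_2(Q)\le\dim\Sigma+1\le b^3+1$. A random affine map to $\F_q^{b^2}$ omits a given value on $Q$ with probability at most $q^{b^2}/|Q|$. So if $|Q|>q^{2b^2}$, some such map is surjective on $Q$. This gives $\HF_2(Q)\ge1+b^2(b^2+1)/2>b^3+1$, a contradiction.
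\end{proof}

\begin{lemma}[Capture]\label{lem:capture}
There is $\theta_1=\theta_1(q)$ with the following property. Let $X$ have depth $j$ and size at most $Kq^j$, let $v\in X$, and let $b\ge2$. For a uniformly random affine map $\xi:\F_q^n\to\F_q^2$, put $X'=X\cap\{\xi_1\xi_2=0\}$. Then
\[\PP(v\notin\Gamma_b(X'))=O(K^{\theta_1}q^{-j}),\]
with an implied constant depending only on $q$.
\end{lemma}

\begin{proof}
Choose $\eta=\eta(q)>0$ so small that
\begin{equation}\label{eq:eta}
(1-\eta)q^{-2+1/(q-1)}>(1+\eta)q^{-2}+8q\eta,
\end{equation}
and set $C_1=q/(2\eta)$. For $\theta_1$ large, Lemma \ref{lem:local} gives $Z\subseteq X$ with $|Z|\ge K^{-\theta_1}q^j$ and
\begin{equation}\label{eq:Z}
|Z_g|\ge(1-\eta)q^{-e/(q-1)}|Z|\qquad\text{if }\deg g\le e\le2(q-1)\text{ and }g(v)\ne0.
\end{equation}
Call $\xi$ \emph{bad} if it is $\eta$-balanced on $Z$ and $v\notin\Gamma_b(X')$. By \eqref{eq:balance}, it suffices to show that $\xi$ is bad with probability $O(1/|Z|)$.

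If $\xi$ is bad then $\xi_1(v)\xi_2(v)\ne0$, because $X'\subseteq\Gamma_b(X')$. Put
\[Z(\xi)=\{z\in Z:\xi(z)=\xi(v)\},\qquad \psi=\prod_{i=1}^2\ \prod_{a\ne0,\,\xi_i(v)}(\xi_i-a).\]
Then $\deg\psi\le2(q-2)$ and $\psi(v)\ne0$. Also $\psi$ vanishes at every point of $Z$ outside $X'\cup Z(\xi)$.

\smallskip
\emph{For bad $\xi$, most of $Z(\xi)$ lies in a small flat.}
Choose $g$ uniformly among the polynomials of degree at most $2$ that vanish on $X'$ and have $g(v)=1$. A multiple of $\xi_1\xi_2$ is one such polynomial. By \eqref{eq:Z} applied to $g\psi$, the polynomial $g$ has at most $2\eta q^{-2}|Z|$ zeros in $Z(\xi)$.

Suppose that $z\in Z(\xi)$ and $z\not\sim_{X'}v$. Then some quadratic $g_0$ vanishing on $X'$ has $g_0(z)\ne g_0(v)$. Subtracting a multiple of $\xi_1\xi_2$, we may assume that $g_0(v)=0\ne g_0(z)$. It follows that $g(z)$ is uniform in $\F_q$. Taking expectations, there are at most $2\eta|Z|/q$ such points $z$. Since $v\notin\Gamma_b(X')$, the class of $v$ lies in a flat $E_\xi$ spanned by at most $b$ points. Thus
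\[|Z(\xi)\setminus E_\xi|\le2\eta|Z|/q.\]

\emph{Combining the flats.}
Start with $E=\emptyset$, and write $R=Z\setminus E$. While $|R|\ge8q\eta|Z|$ and some bad $\xi$ is $\frac12$-balanced on $R$, replace $E$ by the affine span of $E\cup E_\xi$. Each step removes at least $\frac12q^{-2}|R|-2\eta|Z|/q\ge2\eta|Z|/q$ points from $R$. The process therefore stops within $C_1$ steps, and the final $E$ is spanned by at most $C_1b$ points.

If it stops with $|R|\ge8q\eta|Z|$, then no bad $\xi$ is $\frac12$-balanced on the fixed set $R$, and \eqref{eq:balance} finishes the proof. Otherwise we claim that no $\xi$ is bad. For a bad $\xi$, the affine span of $X'\cap E$ lies in $\Gamma_b(X')$ and so omits $v$. Choose an affine function $\ell$ vanishing on $X'\cap E$ but not at $v$. Then $\deg(\ell\psi)\le2q-3$ and $Z_{\ell\psi}\subseteq Z(\xi)\cup R$. Now \eqref{eq:Z} contradicts \eqref{eq:eta}.
\end{proof}

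\subsection{Proof of Theorem \ref{thm:count}}
The trivial bound $q^{sD(n)}$ suffices when $K>n^2$, so assume $K\le n^2$. With constants $C_2,C_3,C_4$ chosen sufficiently large in this order, set
\[j=\lceil C_2\log(2K)\rceil,\qquad b=\lceil C_3K^{3/8}\rceil,\qquad j_1=\lceil C_4\log n\rceil.\]
Thus $j<j_1<m$. Call a set \emph{modest} if it has at most $6Kq^j$ points. If $Y$ is contained in a modest set of depth $j$, then Lemma \ref{lem:hilbert} with $\theta=1/10$ gives $\HF_2(Y)\le b^3$. By Lemma \ref{lem:size},
\begin{equation}\label{eq:Lambda}
|\Gamma_b(Y)|\le\Lambda,\qquad\text{where }\Lambda=\exp(O(K^{3/4})).
\end{equation}

\emph{Random slices.}
Let $X$ have depth $J\ge j_1$. For a uniformly random affine map $\pi:\F_q^n\to\F_q^{J-j}$, the slice $X^\pi=X\cap\pi^{-1}(0)$ has depth $j$. For affine $\xi:\F_q^n\to\F_q^2$, put
\[F(\pi,\xi)=1_{X^\pi\text{ modest}}\cdot\big|X^\pi\setminus\Gamma_b(X^\pi\cap\{\xi_1\xi_2=0\})\big|.\]
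Say that $\xi$ is \emph{good for $X$} if $\E_\pi F(\pi,\xi)\le q^{j-k}/4$. We claim that a random $\xi$ is good with probability at least $1-n^{-3}$.

Lemma \ref{lem:capture} and the choice of $C_2$ give $\E_\xi F=O(K^{1+\theta_1})\le q^{j-k}/4-1$ for each $\pi$. We bound the variance by a Fourier argument of the kind used by Abbe and Sandon \cite{AS}. View $\pi$ and $\xi$ as linear maps on $\F_q^{n+1}$. The function $F(\pi,\cdot)$ depends only on the restriction of $\xi$ to $\ker\pi$. So its coefficient $\widehat F(\pi,a)$ at the character $\chi(\xi_1(a_1)+\xi_2(a_2))$ vanishes unless $a_1,a_2\in\ker\pi$. For $a\ne0$ this has probability at most $q^{j-J}$. By Cauchy--Schwarz and Parseval,
\[\Var_\xi(\E_\pi F)=\sum_{a\ne0}|\E_\pi\widehat F(\pi,a)|^2\le q^{j-J}\,\E F^2\le q^{j-J}(6Kq^j)^2\le n^{-3}.\]
Chebyshev's inequality proves the claim.

\smallskip
\emph{Choosing coordinates.}
Take random affine functions $\xi_1,\dots,\xi_m$, and consider the sets $A_I$ with $I=\{w,u\}$ and $w<u$. If $V$ is one of the varieties being counted, then $V\cap A_I$ has depth $w+1$. By Chebyshev's inequality and the claim, with probability $1-O(1/n)$ the following hold whenever $w\ge j_1$:
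\[|A_I|\le2q^{sk+w+1},\qquad|V\cap A_I|\le2Kq^{w+1},\qquad(\xi_w,\xi_u)\text{ is good for }V\cap A_I.\]
Fix $\xi_1,\dots,\xi_m$ for which this is true of at least half of the varieties. It suffices to count those.

Apply Lemma \ref{lem:hilbert} with $\theta$ small in terms of $\eps$. Each set $V\cap A_{\{j_1,u\}}$ with $u>j_1$ lies in the closure $\cl_k$ of $O(Kn^{\eps/2})$ of its points. Call the union of these points over $u$ a \emph{seed} for $V$. Its closure contains every point of $V$ that has no type, or has type $\{w,u\}$ with $w\le j_1$. By the bound on $|A_I|$, all seeds belong to a fixed list of size
\[\exp\big(O(m\cdot Kn^{\eps/2}\cdot(s+\log n))\big)\le\exp(O(Ksn^{1+\eps})).\]

\emph{Guessing the variety.}
Consider the following random procedure, which does not refer to $V$. Let $Y$ be a uniformly random seed from the list. Go through the pairs $I=\{w,u\}$ with $j_1<w<u\le m$, in order of increasing sum. In each round toss a fair coin. On heads, move on to the next pair. On tails, choose a random affine map $\pi:\F_q^n\to\F_q^{w+1-j}$, and add to $Y$ a uniformly random point (if there is one) of
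\[\Gamma:=\Gamma_b\big(\cl_k(Y)\cap A_I'\cap\pi^{-1}(0)\big).\]
After the last pair, output $\cl_k(Y)$.

Fix $V$, and suppose that the initial $Y$ is a seed for $V$. In a round at the pair $I$, put $X=V\cap A_I$ and $Q=X\setminus\cl_k(Y)$. Call the round \emph{successful} if either $Q$ is empty and we move on, or we add a point of $Q$. Suppose that all earlier rounds were successful. Then $\cl_k(Y)\subseteq V$, and by the order of the pairs $\cl_k(Y)\cap A_I'=V\cap A_I'$.

If $Q$ is empty, the round succeeds with probability $1/2$. Otherwise $|Q|\ge q^{w+1-k}$ by \eqref{eq:depth}. Conditionally on $X^\pi$ containing a given point, its expected size is at most $1+2Kq^j$, so it is modest with probability at least $1/2$. Since $(\xi_w,\xi_u)$ is good for $X$, it follows that
\[\E_\pi\big[1_{X^\pi\text{ modest}}\,|Q\cap\Gamma|\big]\ge\tfrac12q^{j-k}-\tfrac14q^{j-k}\ge1.\]
By \eqref{eq:Lambda}, the round succeeds with probability at least $1/(2\Lambda)$.

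Each successful addition increases $\HF_k(Y)$. So a run of successful rounds ends within $D(n)+m^2$ rounds, and its output is $V$. Each $V$ is therefore the output with probability at least
\[\exp(-O(Ksn^{1+\eps}))\cdot(2\Lambda)^{-D(n)-m^2}.\]
These probabilities sum to at most $1$, which proves the theorem. \qed

\section{Varieties close to Warning's bound}\label{s:structure}

\subsection{Covering by flats}
The Balog--Szemer\'edi--Gowers theorem and Ruzsa's theorem in bounded torsion \cite{Ruz,TV} together give the following. If $R\subseteq\F_q^n$ contains at least $\gamma|R|^3$ solutions of $x_1+x_2=x_3+x_4$, then some coset of an additive subgroup of size at most $|R|$ contains $\Omega_{q,\gamma}(|R|)$ points of $R$.

\begin{proposition}[Covering]\label{prop:cover}
A nonempty set $X\subseteq\F_q^n$ of depth $j$ and size at most $Kq^j$ is covered by $O_{q,K}(1)$ flats of dimension $j$.
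\end{proposition}

\begin{proof}
We may assume $j\ge2$. Constants in this proof depend on $q$ and $K$.

\smallskip
\emph{Every point is a popular sum.}
Fix $v\in X$. Let $\pi:\F_q^n\to\F_q^{j-2}$ be a random linear map, and put $Y=X\cap(v+\ker\pi)$. With probability at least $1/2$ we have $|Y\setminus\{v\}|\le2Kq^2$. Since $Y$ has depth $2$, we have $\sum_{y\in Y}\hat y=0$. Hence $v$ is an affine combination
\begin{equation}\label{eq:rep}
v=c_1y_1+\dots+c_by_b
\end{equation}
of affinely independent points of $Y\setminus\{v\}$, with $b\ge2$ and all $c_i\ne0$. A given tuple of this kind lies in $v+\ker\pi$ with probability $q^{-(j-2)(b-1)}$. So for some $b\le2Kq^2$ and some $c_1,\dots,c_b$, depending on $v$, equation \eqref{eq:rep} has $\Omega(q^{j(b-1)})$ solutions in $X^b$.

\smallskip
\emph{Covering by cosets.}
Fix $\eps>0$, and let $R\subseteq X$ have size at least $\eps q^j$. Pigeonholing $b$, the $c_i$ and $y_3,\dots,y_b$, we find $z$ such that $v=c_1y_1+c_2y_2+z$ has $\Omega_\eps(q^{2j})$ solutions in $R\times X\times X$. Let $\mathcal E(R)$ be the number of additive quadruples in $R$. Two applications of Cauchy--Schwarz bound the number of solutions by $\mathcal E(R)^{1/4}|X|^{5/4}$. So $\mathcal E(R)=\Omega_\eps(q^{3j})$, and a coset of size at most $Kq^j$ contains $\Omega_\eps(q^j)$ points of $R$. Iterating, we cover all but $\eps q^j$ points of $X$ by $O_\eps(1)$ such cosets.

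For any $v\in X$, at most $b\eps q^j|X|^{b-2}$ solutions of \eqref{eq:rep} involve an uncovered point. Take $\eps$ to be a small constant. Then there are cosets $B_1,\dots,B_b$ among those chosen such that $\Omega(q^{j(b-1)})$ solutions lie in $B_1\times\dots\times B_b$. The map from this product onto the coset $c_1B_1+\dots+c_bB_b$ has fibres of equal size. That coset thus has size $O(q^j)$, and it contains $v$. So all of $X$ is covered by $O(1)$ cosets of additive subgroups of size $O(q^j)$.

\smallskip
\emph{From cosets to flats.}
Pass to a minimal such cover. Each member can be written as $v+G$, where $v\in X$ lies in no other member. For each other member, choose a function that is affine over the prime field and vanishes on that member but not at $v$. The product $g$ of these functions has bounded degree.

Choose inside $G$ a basis of the $\F_q$-span of $G$, and let $\ell_1,\dots,\ell_e$ be linear forms dual to it. Put $G_i=G\cap\ker\ell_1\cap\dots\cap\ker\ell_i$ and $q_i=|\ell_i(G_{i-1})|$. Then $2\le q_i\le q$ and $\prod_i q_i=|G|$. The polynomial
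\[g(x)\prod_{i=1}^e\ \prod_{0\ne a\in\ell_i(G_{i-1})}(\ell_i(x-v)-a)\]
is nonzero at $v$ and at no other point of $X$. By \eqref{eq:depth},
\[\sum_i(q_i-1)\ge(q-1)j-O(1)\ge(q-1)\sum_i\log_qq_i-O(1).\]
Now $(q-1)\log_qx>x-1$ for $1<x<q$, with equality at $x=q$. So all but $O(1)$ of the $q_i$ equal $q$, and $e\le j+O(1)$. Thus $v+G$ is covered by $O(1)$ flats of dimension $j$.
\end{proof}

\subsection{Structured subsets}
We now find, inside each small variety, a subset that resembles the example from the introduction.

\begin{proposition}[Structured subsets]\label{prop:pieces}
Fix $K\ge1$ and $\eta\in(0,1/4)$, and let $s$ be as in Theorem \ref{thm:main}. There is a list of $\exp(o(n^k))$ triples $(U,h,\cG)$, where $0\le h\le s$ is bounded and $\cG$ is a family of subsets of $U\subseteq\F_q^n$, such that
\[|U|\ge(1-\eta)q^{m+kh},\qquad|\cG|\le q^{(h+o(1))\binom mk},\qquad|G|\ge(1-\eta)q^{-h}|U|\ \text{ for all }G\in\cG,\]
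and every $V\in\cF_{k,s}$ with $|V|\le Kq^m$ contains a member of one of the families $\cG$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:cover}, $V$ is covered by at most $C_0=C_0(q,K)$ flats of dimension $m$. To each integer $C\ge0$ attach three parameters, chosen in order. First $u(C)$ is large in terms of $C,C_0,\eta$. Then $\zeta(C)>0$ is small in terms of all of these. Finally the integer $\Phi(C)$ is large.

\smallskip
\emph{Separating the flats.}
Start with $C=0$. If two flats $W,W'$ of the cover have $\dim(\hat W\cap\hat W')>m-\Phi(C)$, replace them by their affine span and replace $C$ by $2C+\Phi(C)$. After fewer than $C_0$ steps we reach a bounded $C$ and a cover $W_1,\dots,W_\nu$ with
\[m\le\dim W_a\le m+C,\qquad\dim(\hat W_a\cap\hat W_{a'})\le m-\Phi\quad(a\ne a').\]
From now on $u,\zeta,\Phi$ are the parameters attached to this final $C$.

Label the flats so that $W=W_1$ contains the most points of $V$, and write $\dim W=m+c$. Put $V^\circ=V\setminus(W_2\cup\dots\cup W_\nu)$. The other flats contain at most $C_0q^{m-\Phi}\le\zeta q^m$ points of $W$. As $|V|\ge q^m$, we get $|V^\circ|\ge q^m/(2C_0)$.

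A random linear combination of the equations of $V$ vanishes at a given point outside $V$ with probability $1/q$. So the restrictions of boundedly many combinations span a space $S\le\cP_k(W)$ whose zero set $V(S)\subseteq W$ satisfies $|V(S)\setminus V|\le\zeta q^m$. Decompose $S=H\oplus L$, and put $U=V(L)\subseteq W$ and $h=\dim H\le s$. Then $V^\circ\subseteq V(S)\subseteq U$ and $|V(S)\setminus V^\circ|\le2\zeta q^m$. By Lemma \ref{lem:rank}(b),
\[\big||V^\circ|-q^{-h}|U|\big|\le3\zeta q^m.\]
It follows that $|V^\circ|\ge(1-\eta)q^{-h}|U|$ and $q^h\le4C_0q^C$. In particular, the bound on $h$ does not depend on $u$ or $\zeta$.

\smallskip
\emph{Counting.}
The flats and $S$ determine $V^\circ$. Indeed, suppose that $V_1$ and $V_2$ give the same flats and the same $S$, and that $v\in V_1^\circ\triangle V_2^\circ$. For $a\ge2$ choose an affine function $\ell_a$ vanishing on $W_a$ but not at $v$. The function $(1_{V_1}-1_{V_2})\ell_2\cdots\ell_\nu$ is nonzero and has degree at most $(q-1)(n-m)+C_0$. By Lemma \ref{lem:RM}(b), its support has at least $q^{m-C_0}$ points. But the support lies in $V_1^\circ\triangle V_2^\circ$, which has at most $4\zeta q^m$ points. This is a contradiction.

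For each choice of the flats, $L$ and $h$, let $\cG$ be the family of sets $V^\circ$ that arise. Choosing a basis of $H$ shows that $|\cG|\le q^{hD(m+c)}$, as required. There are $\exp(O(sn))=\exp(o(n^k))$ choices of flats. By Lemma \ref{lem:rank}(a) there are $\exp(o(n^k))$ choices of $L$.

\smallskip
\emph{The size of $U$.}
Let $\phi:\F_q^u\to W$ be a random affine map, with linear extension $\hat\phi:\F_q^{u+1}\to\hat W$. Call $\phi$ \emph{clean} if its image avoids $V(S)\setminus V$, and $\hat\phi(y)\notin\hat W_a$ for all $y\ne0$ and $a\ge2$. Each such $\hat\phi(y)$ is uniform on a subset of $\hat W$ of size $|W|$. Hence
\[\PP(\phi\text{ is not clean})\le q^u\zeta+C_0q^{u+1-\Phi}\le2q^u\zeta.\]

Let $Y=\phi^{-1}(U)$, and let $f_1,\dots,f_h$ be a basis of $H$. For affine functions $y_2,\dots,y_\nu$ on $\F_q^u$ and $g_1,\dots,g_h\in\cP_k(\F_q^u)$, consider the inequality
\begin{equation}\label{eq:admissible}
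\deg\Big(1_Y\cdot y_2\cdots y_\nu\cdot\prod_{i=1}^h(1-g_i^{q-1})\Big)\le(q-1)c+\nu-1.
\end{equation}
If $\phi$ is clean, then \eqref{eq:admissible} holds with $g_i=f_i\circ\phi$, for every choice of the $y_a$. To see this, use cleanness to choose affine functions $\ell_a$ on $\F_q^n$ that vanish on $W_a$ and satisfy $\ell_a\circ\phi=y_a$. The function $1_V\ell_2\cdots\ell_\nu$ is supported on $W$, and is orthogonal to all polynomials of degree below $(q-1)m-(\nu-1)$. By Lemma \ref{lem:RM}(a), its degree on $W$ is at most $(q-1)c+\nu-1$. Composing with $\phi$ gives \eqref{eq:admissible}.

Call $Y$ \emph{admissible} if \eqref{eq:admissible} holds for all choices of the $y_a$ and of the $g_i$. If $Y$ is not admissible, then some value of the tuple $(f_i\circ\phi)_i$ would force $\phi$ not to be clean. The set $Y$ is determined by the restrictions of $L$, and there are at most $q^{hq^u}$ tuples. So Lemma \ref{lem:rank}(c) gives
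\[\PP(Y\text{ is not admissible})\le q^{hq^u}(2q^u\zeta+o(1))<1/2.\]
Also $|U|/|W|\ge q^{-C}/(2C_0)$ and $u$ is large. By Chebyshev's inequality, with probability at least $2/3$,
\begin{equation}\label{eq:Y}
0<|Y|\le(1+\eta)q^u|U|/|W|.
\end{equation}

Fix an admissible $Y$ satisfying \eqref{eq:Y}. Taking $y_a=1$ and $g_i=0$ shows that a monomial of top degree in $1_Y$ involves at most $(q-1)C+C_0$ variables. As $u$ is large, we may take the $y_a$ to be variables and the $g_i$ to be products of $k$ variables, with all these variables distinct and absent from that monomial. The product in \eqref{eq:admissible} then has degree exactly $\deg1_Y+\nu-1+(q-1)kh$. Hence $\deg1_Y\le(q-1)(c-kh)$, and Lemma \ref{lem:RM}(b) gives $|Y|\ge q^{u-c+kh}$. With \eqref{eq:Y}, this yields $|U|\ge(1-\eta)q^{m+kh}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:main}

\subsection{The obstruction}

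\begin{lemma}[The best value of $h$]\label{lem:h}
On $1\le h\le s$, the quantity $q^{-kh}t_h$ attains its maximum only at $h=h_*$.
\end{lemma}

\begin{proof}
Since $x<-\log(1-x)<x/(1-x)$ on $(0,1)$, we have
\[\frac{t_{h+1}}{t_h}<\frac{h+1}h\cdot\frac q{1-q^{-h}}.\]
For $h\ge2$ the right side is at most $2q\le q^k$. For $h=1$ it equals $2q^2/(q-1)$, which is at most $q^k$ unless $q=k=2$. In that case $t_2/t_1=\log4/\log(4/3)$ lies strictly between $4$ and $5$.
\end{proof}

The next lemma refines the second moment argument of \cite[Proposition 3.3]{AT}. The extra precision comes from separating the diagonal from its low rank perturbations.

\begin{lemma}[Second moment]\label{lem:second}
Suppose that $h=1$ or $q=h=2$, and that $t_hD(n)-t\to\infty$. Then with high probability $t$ independent uniform points of $\F_q^n$ do not pierce $\cF_{k,h}$.
\end{lemma}

\begin{proof}
Write $D=D(n)$. By monotonicity we may assume $t\ge t_hD/2$. Let $\cH$ be the set of $h$-dimensional subspaces of $\cP_k(\F_q^n)$ whose nonzero elements all have analytic rank above $2hr$. By Lemma \ref{lem:rank}, $|\cH|=\Theta(q^{hD})$, and each $V(H)$ with $H\in\cH$ has density $q^{-h}+O(n^{-2k})$. Let $X$ count the $H\in\cH$ for which the sample misses $V(H)$. Then
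\[\E X=(1+o(1))|\cH|(1-q^{-h})^t\to\infty.\]

For distinct $H,H'\in\cH$, decompose $H+H'=\tilde H\oplus L$ and let $\tilde h=\dim\tilde H$. Elements of $L$ have analytic rank at most $2hr$, so $H\cap L=0$ and $h\le\tilde h\le2h$. By Lemma \ref{lem:rank}, at most $q^{\tilde hD+o(D)}$ pairs have a given $\tilde h$. For each of them, a random point avoids both varieties with probability
\[1-2q^{-h}+q^{-\tilde h}\mu(V(L))+O(n^{-2k}).\]

If $\tilde h=2h$, then $L=0$, and these pairs contribute at most $(1+o(1))(\E X)^2$ to $\E X^2$. If $\tilde h=h$, then $L\ne0$, so $\mu(V(L))\le1-q^{-k}$ by Lemma \ref{lem:RM}(b). These pairs contribute at most
\[q^{hD+o(D)}(1-q^{-h}-q^{-h-k})^t=o(\E X).\]
The only other case is $q=h=2$ and $\tilde h=3$. Its contribution divided by $(\E X)^2$ is at most $2^{-D+o(D)}(10/9)^t$. This is $o(1)$, because $t\le5D$ and $(10/9)^5<2$. The diagonal contributes $\E X$. Thus $\E X^2=(1+o(1))(\E X)^2$, and $X>0$ with high probability.
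\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Fix $\eps\in(0,1)$. Note that $\tau=\Theta(q^{sk}n^k)$.

\smallskip
\emph{Not piercing.}
Use $s-h_*$ norm forms to cut out a flat $W$ of dimension $m+kh_*$. Out of $(1-\eps)\tau$ random points, with high probability at most $(1-\eps/2)t_{h_*}\binom mk$ fall in $W$. Given their number, they are independent and uniform in $W$. By Lemma \ref{lem:second}, with high probability they miss a nonempty subset of $W$ defined by $h_*$ further equations. This subset belongs to $\cF_{k,s}$.

\smallskip
\emph{Piercing the larger varieties.}
Now take $(1+\eps)\tau$ points. Under our hypotheses, $sn^{1+\delta/2}=o(n^k)$. So for each $K$, Theorem \ref{thm:count} bounds the expected number of missed varieties with $Kq^m/2<|V|\le Kq^m$ by
\[\exp\big(O(K^{3/4}n^k)+o(Kn^k)-\Omega(Kn^k)\big),\]
uniformly in $K$. This is $\exp(-\Omega(Kn^k))$ once $K\ge K_0$, for a suitable constant $K_0$. Summing over $K=2^iK_0$, we find that with high probability every $V\in\cF_{k,s}$ with $|V|>K_0q^m$ is hit.

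\smallskip
\emph{Piercing the smaller varieties.}
Apply Proposition \ref{prop:pieces} with $K=K_0$ and with $\eta$ small in terms of $\eps$. Fix a triple $(U,h,\cG)$. By Chernoff's inequality, except with probability $\exp(-\Omega(n^k))$, the number of sample points in $U$ is at least
\[N_U:=(1+\eps/2)\,q^{(h-s)k}\tau=\Omega(n^k).\]
Given this, the probability that some member of $\cG$ is missed is at most
\begin{equation}\label{eq:union}
q^{(h+o(1))\binom mk}\big(1-(1-\eta)q^{-h}\big)^{N_U}.
\end{equation}
If $h=0$, this is $\exp(-\Omega(n^k))$. If $h\ge1$, then Lemma \ref{lem:h} gives $N_U\ge(1+\eps/2)t_h\binom mk$. Also $1-(1-\eta)x\le(1-x)^{1-2\eta}$ for $0\le x\le1/2$. So the logarithm to base $q$ of \eqref{eq:union} is at most
\[\big(h-h(1-2\eta)(1+\eps/2)+o(1)\big)\binom mk=-\Omega(n^k).\]
A union bound over the $\exp(o(n^k))$ triples shows that $T\le(1+\eps)\tau$ with high probability.

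Finally, $\tau=o(q^n)$, so with high probability only $o(\tau)$ of the first $2\tau$ samples are repeats. The distinct points, in order of appearance, form a uniformly random ordering of $\F_q^n$. The statement about sets of a given size follows. \qed

\section{Proof of the second-order estimate}\label{s:window}

\begin{proof}[Proof of Theorem \ref{thm:window}]
Take $t=(1+o(1))\tau$ sample points. Let $S$ have dimension at most $s$, with $V(S)\ne\emptyset$. Decompose $S=H\oplus L$, and put $U=V(L)$ and $h=\dim H$. There are $\exp(o(n^k))$ pairs $(U,h)$, and $U$ has depth $n-(s-h)k$. In particular $U$ has density at least $q^{-sk}$. So with high probability every $U$ is hit, which deals with $h=0$.

Let $h\ge1$. The set $V(S)$ is determined by the restrictions to $U$ of a basis of $H$. By Lemma \ref{lem:rank}(b), the probability that $\nu=O(n^k)$ random points of $U$ miss some $V(S)$ belonging to the pair $(U,h)$ is
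\begin{equation}\label{eq:tail}
O\big((1-q^{-h})^{\nu-t_h\HF_k(U)}\big).
\end{equation}
Suppose that $h\ne h_*$, or that $U$ is not a flat of codimension $d$. By Lemmas \ref{lem:h} and \ref{lem:RM}(c), the expected number of sample points in $U$ is then at least $(1+\Omega(1))t_hD(n)$. Chernoff's inequality and \eqref{eq:tail} bound the failure probability for this pair by $\exp(-\Omega(n^k))$. Hence, for the upper bounds, we need only consider $h=h_*$ and flats $U$ of codimension $d$. For these, $t_h\HF_k(U)=N$.

If $d=0$, then $U=\F_q^n$, and part (1) follows from \eqref{eq:tail} and Lemma \ref{lem:second}.

Let $d>0$. Fix $\beta>0$, and take $t=q^dN+\beta\sqrt{2q^d(q^d-1)Ndn\log q}$. The number $B_W$ of sample points in a flat $W$ of codimension $d$ is binomial with parameters $t$ and $q^{-d}$. Any value $N+O(n)$ lies $(\beta+o(1))\sqrt{2dn\log q}$ standard deviations below its mean. Since $n=o(t)$, the usual moderate deviation estimate gives
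\begin{equation}\label{eq:moderate}
\PP(B_W\le N+O(n))=q^{-(\beta^2+o(1))dn}.
\end{equation}

\emph{Upper bound.}
Let $\beta>1$, and let $C$ be a large constant. There are $O(q^{dn})$ flats of codimension $d$, so with high probability each receives at least $N+Cn$ points. A union bound using \eqref{eq:tail} then gives $T\le t$ with high probability.

\smallskip
\emph{Lower bound.}
Let $\beta<1$. Call a linear subspace $W$ of codimension $d$ \emph{sparse} if $B_W\le N-n$. Let $P$ be the probability of this event, and let $X$ be the number of sparse subspaces. By \eqref{eq:moderate}, $\E X\to\infty$.

Consider the pairs $W,W'$ whose annihilators meet in dimension $i$. They form a proportion $O(q^{-in})$ of all pairs. If $i=0$, then $B_W$ and $B_{W'}$ are independent. In general, the indicators of $W$ and $W'$ have correlation $\rho=(q^i-1)/(q^d-1)$. Bernstein's inequality for $B_W+B_{W'}$ bounds the probability that both are sparse by $P^{2/(1+\rho)+o(1)}$. So for $1\le i\le d$, these pairs contribute at most
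\[q^{-\left(i-2\beta^2d\rho/(1+\rho)+o(1)\right)n}\]
to $\E X^2/(\E X)^2$. This is $o(1)$ provided that $2d\rho/(1+\rho)\le i$, that is, provided that
\[(2d-i)(q^i-1)\le i(q^d-1).\]
For $i=1$ this holds because $(q^d-1)/(q-1)\ge2^d-1\ge2d-1$. For $i\ge2$ it holds because $iq^{d-i}\ge i+2(d-i)$. Therefore $X/\E X\to1$ in probability.

By Lemma \ref{lem:second}, conditionally on $W$ being sparse, with probability $1-o(1)$ the sample misses a member of $\cF_{k,s}$ contained in $W$. Hence $\E[X1_{T\le t}]=o(\E X)$, and so $\PP(T\le t)=o(1)$.
\end{proof}

We finish by showing that quadrics do behave differently when $s$ is linear in $n$. There are then so many flats that some receive a constant factor fewer points than expected.

\begin{proposition}[Linearly many quadrics]\label{prop:quadrics}
Let $k=2$, fix $\delta>0$, and suppose that $\delta n\le2s\le(1-\delta)n$. There is $\gamma=\gamma(q,\delta)>0$ such that with high probability
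\[(1+\gamma)\tau\le T\le n^{o(1)}\tau.\]
\end{proposition}

\begin{proof}
The upper bound follows from Theorem \ref{thm:count} by the dyadic union bound of Section \ref{s:main}, now taken over all $K\ge1$.

For the lower bound put $d=2(s-h_*)$ and $N=q^{-d}\tau=\Theta(n^2)$. At most $q^{cn^2}$ linear maps $\F_q^{n-d}\to\F_q^d$ have rank at most $cn$. For a small constant $c>0$, we can therefore greedily choose $q^{cn^2}$ maps whose differences all have rank above $cn$. Let $\mathcal W$ be the set of their graphs.

Sample a Poisson number of points with mean $(1+2\gamma)\tau$. Call a set sparse if it receives at most $(1-\gamma)N$ points. Each $W\in\mathcal W$ is sparse with probability $P\ge\exp(-O(\gamma^2n^2))$. So for small $\gamma$, the expected number of sparse members of $\mathcal W$ tends to infinity.

For distinct $W,W'\in\mathcal W$, the intersection $W\cap W'$ receives no point with probability $1-o(1)$. Counts in disjoint sets are independent, so $W'\setminus W$ is sparse with probability at most $(1+o(1))P$. Hence $W$ and $W'$ are both sparse with probability at most $(1+o(1))P^2$. The number of sparse members is thus concentrated about its mean. As in the previous proof, Lemma \ref{lem:second} shows that with high probability the sample does not pierce $\cF_{2,s}$. With high probability it also has at least $(1+\gamma)\tau$ points.
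\end{proof}

\end{document}
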